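\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,hyperref}

\title{Optimal Norm Bounds for Matrices with Fermionic Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\maketitle

\begin{abstract}
Let $X_N^{(1)},\dots,X_N^{(m)}$ be the fermionic analogs of $m$ independent GUE matrices. We prove that the norm of a linear combination of these matrices, with arbitrary fixed matrix coefficients, is asymptotically between its semicircular value and $\sqrt2$ times that value. No smaller constant works for all $m$. Thus their limiting operator space is completely isomorphic to $R_m\cap C_m$, uniformly in $m$. For complex scalar coefficients the norms converge to the semicircular ones, as conjectured by Shlyakhtenko. We also show that strong convergence fails exactly when $m\ge2$, and that the limiting $C^*$-algebra is then not exact.
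\end{abstract}

\section{Introduction.}
This paper concerns operator norms of polynomials in self-adjoint $N\times N$ matrices $X_N^{(1)},\dots,X_N^{(m)}$ whose entries are anticommuting Clifford generators (definitions are in \S\ref{sec:setup}). Voiculescu \cite{Voi} showed that their joint moments tend to those of a free semicircular family $s_1,\dots,s_m$; see also \cite{Sh97}. Answering a question of Pisier, Shlyakhtenko \cite{Sh26} proved that this convergence is not strong when $m\geq12$, and that the operator space spanned by the matrices then has a limit different from the free one. He also computed $\|X_N^{(1)}\|=\sqrt{4-3/N}$, which gives strong convergence for $m=1$ and convergence of norms of real linear combinations. He conjectured that norms of complex linear combinations converge as well, and left the limiting operator space unidentified. We know of no later progress on these questions. The recent papers \cite{CC,Davis} treat different models, with $q$-Gaussian limits.

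Our main result (Theorem~\ref{thm:main}) determines how far the fermionic operator space can be from the free one. For all $m,n$ and all $a_1,\dots,a_m\in M_n(\mathbb C)$,
\begin{equation}\label{eq:main}
\begin{split}
\Big\|\sum_k a_k\otimes s_k\Big\|&\le\liminf_{N\to\infty}\Big\|\sum_k a_k\otimes X_N^{(k)}\Big\|\\
&\le\limsup_{N\to\infty}\Big\|\sum_k a_k\otimes X_N^{(k)}\Big\|\le\sqrt2\,\Big\|\sum_k a_k\otimes s_k\Big\|.
\end{split}
\end{equation}
For $n=1$ the factor $\sqrt2$ can be dropped (Theorem~\ref{thm:scalar}), which proves the conjecture of \cite{Sh26}. In the other direction, we find that
\[
\Big\|\sum_{k=1}^m (X_N^{(k)})^2\Big\|=2m+2-\frac{m+2}{N},\qquad\text{while}\qquad
\Big\|\sum_{k=1}^m s_k^2\Big\|=(1+\sqrt m)^2 .
\]
Hence $\sqrt2$ is the best constant in \eqref{eq:main} that is independent of $m$, and two matrices already fail to converge strongly (Theorem~\ref{thm:two} and Corollary~\ref{cor:distance}). Finally, for $m\ge2$ the limiting $C^*$-algebra is not exact (Theorem~\ref{thm:nonexact}), so it does not even embed into $C^*(s_1,\dots,s_m)$. Table~\ref{tbl} collects these statements.

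\begin{table}[h]
\begin{center}
\begin{tabular}{lll}
Object & In \cite{Sh26} & In this paper\\
\toprule
Strong convergence & fails for $m\ge12$ & fails if and only if $m\ge2$\\
Banach space $W_m$ & conjectured Hilbertian & isometric to $\ell^2_{\mathbb C}(m)$\\
Operator space $W_m$ & not the free one, $m\ge12$ & $\frac{\sqrt{2m+2}}{1+\sqrt m}\le d_{cb}(W_m,W_m^{\rm free})\le\sqrt2$\\
$C^*$-algebra $\mathscr A_m$ & not identified & exact if and only if $m=1$\\
\bottomrule
\end{tabular}
\caption{$W_m$ and $\mathscr A_m$ are the complex span of the matrices and the $C^*$-algebra they generate in a norm ultraproduct.}\label{tbl}
\end{center}
\end{table}

The proof of \eqref{eq:main} uses matrix-valued resolvents, in the spirit of Haagerup and Thorbj\o rnsen \cite{HT}, together with Lehner's formula \cite{Lehner}. In the Gaussian case, integration by parts gives a closed equation for the partial trace of the resolvent. Here we use the \emph{partial transpose} of the resolvent instead. The anticommutation relations show that it is, up to parity and a small error, the resolvent of a skew-adjoint operator at a shifted point. It therefore stays bounded as long as the shifted point is positive, and this rules out outlying eigenvalues.

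\subsection{AI use}
The results and text of this paper were produced by an AI system. The proofs have not been formally verified.

\subsection{Setup and notation}\label{sec:setup}
Let $\mathscr C_N$ be the Clifford $C^*$-algebra with generators $x^{(k)}_{pq}$, $1\le k\le m$, $1\le p,q\le N$, and relations
\begin{equation}\label{eq:car}
(x^{(k)}_{pq})^*=x^{(k)}_{qp},\qquad
x^{(k)}_{pq}x^{(l)}_{p'q'}+x^{(l)}_{p'q'}x^{(k)}_{pq}=\frac2N\,\delta_{kl}\delta_{pq'}\delta_{qp'} .
\end{equation}
Put $X_N^{(k)}=\sum_{p,q}e_{pq}\otimes x_{pq}^{(k)}\in M_N\otimes\mathscr C_N$. These are the first $m$ of the matrices $A_N^{(1)},B_N^{(1)},A_N^{(2)},\dots$ of \cite{Sh26}. We write $\tau_N$ for the canonical trace of $\mathscr C_N$ and $\theta$ for the automorphism changing the sign of every generator. The even and odd parts of $Y$ are $Y^\pm=\frac12(Y\pm\theta(Y))$.

On $M_n\otimes M_N\otimes\mathscr C_N$, let $\tr$ be the normalized partial trace over $M_N$, and let $Y^t$ be the transpose of $Y$ in the matrix factors, with $\mathscr C_N$ left untouched. The symbol $\Tr$ denotes an unnormalized matrix trace. We write $Y>0$ if $Y$ is positive and invertible. The entries of $(X_N^{(k)})^t$ again satisfy \eqref{eq:car}, so by \cite[Theorem 2]{Sh26} both $X_N^{(k)}$ and $(X_N^{(k)})^t$ are self-adjoint of norm at most $2$.

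The $s_k$ are free semicircular elements of variance $1$, with span $W_m^{\rm free}$, and $\tau$ is the faithful trace on $C^*(s_1,\dots,s_m)$. The $X_N^{(k)}$ converge to them in moments with respect to $\tau_N\circ\tr$. For a free ultrafilter $\omega$, let $X^{(k)}$ be the class of $(X_N^{(k)})_N$ in the $C^*$-ultraproduct $\prod^\omega M_N\otimes\mathscr C_N$, and set
\[
W_m=\operatorname{span}_{\mathbb C}(X^{(1)},\dots,X^{(m)}),\qquad \mathscr A_m=C^*(1,X^{(1)},\dots,X^{(m)}).
\]
All our statements about $W_m$ and $\mathscr A_m$ hold for every $\omega$.

\section{Norms of linear combinations.}
Fix self-adjoint $a_1,\dots,a_m,b\in M_n$, and put
\[
T_N=\sum_k a_k\otimes X_N^{(k)},\qquad \eta(y)=\sum_k a_kya_k .
\]
For $\kappa\in[0,1]$ such that $b-\kappa T_N$ is invertible, define
\[
G=(b-\kappa T_N)^{-1},\qquad H=G^t,\qquad g=\tr G,\qquad D=b-2\kappa^2\eta(g).
\]
The elements $g$ and $D$ are self-adjoint $n\times n$ matrices with entries $g_{ij},D_{ij}\in\mathscr C_N$. We also define
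\[
\mathscr L(Y)=\sum_{i,j=1}^n e_{ji}\,Y\,D_{ij},\qquad Y\in M_n\otimes M_N\otimes\mathscr C_N .
\]
If $Y$ commutes with the entries of $D$, then $\mathscr L(Y)=D^tY$.

\subsection{The transposed resolvent $H$}
We use two elementary estimates. First, transposing a tensor factor $M_d$ increases norms by at most the factor $d$. Second,
\begin{equation}\label{eq:HS}
\|\tr(Y^*Y)\|\le n^2\|Y^t\|^2 .
\end{equation}
To see this, note that $\Tr\tr(Y^*Y)=N^{-1}\sum_{I,J}Y_{IJ}^*Y_{IJ}$ is unchanged when $Y$ is replaced by $Y^t$, so it has norm at most $n\|Y^t\|^2$. A positive $y\in M_n\otimes\mathscr C_N$ satisfies $\|y\|\le\sum_i\|y_{ii}\|\le n\|\Tr y\|$, and \eqref{eq:HS} follows.

\begin{lemma}\label{lem:identities}
Let $\tilde G$ be the transpose of $G$ in the factor $M_N$ only. Then
\begin{gather}
\kappa T_N^tH+\mathscr L(\theta(H))=1,\label{eq:H}\\
\Tr\bigl(bg+\theta(g)D\bigr)=2n,\label{eq:trace}\\
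(X_N^{(k)})^t\,g-\theta(g)\,(X_N^{(k)})^t=2\kappa N^{-2}\,\theta(\tilde G)\,a_k\,\tilde G.\label{eq:comm}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq:car},
$(b+\kappa T_N)x_{pq}^{(k)}-x_{pq}^{(k)}(b-\kappa T_N)=\frac{2\kappa}N a_k\otimes e_{qp}$.
Since $\theta(G)=(b+\kappa T_N)^{-1}$, this gives
\begin{equation}\label{eq:basic}
x_{pq}^{(k)}G-\theta(G)x_{pq}^{(k)}=\frac{2\kappa}{N}\,\theta(G)(a_k\otimes e_{qp})G .
\end{equation}
Multiply on the right by $\kappa a_k\otimes e_{pq}$ and sum over $k,p,q$. Using $\sum_{p,q}e_{qp}Ge_{pq}=Ng$ and $\kappa\theta(G)T_N=1-\theta(G)b$, we get
\begin{equation}\label{eq:summed}
\kappa\sum_{k,p,q}x_{pq}^{(k)}G(a_k\otimes e_{pq})=1-\theta(G)D .
\end{equation}
If $A$ is a matrix with scalar entries, then $(YA)^t=A^tY^t$. So the transpose of the left side of \eqref{eq:summed} is $\kappa T_N^tH$, and the transpose of $\theta(G)D=\sum_{i,j}\theta(G)e_{ij}D_{ij}$ is $\mathscr L(\theta(H))$. This proves \eqref{eq:H}.

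Applying $\Tr\tr$ to the left side of \eqref{eq:summed} gives $\Tr\tr(\kappa T_NG)=\Tr(bg)-n$, and \eqref{eq:trace} follows.

Finally, let $G_{pq}\in M_n\otimes\mathscr C_N$ be the blocks of $G$. Applying $\tr$ to \eqref{eq:basic} gives
\[
x_{pq}^{(k)}g-\theta(g)x_{pq}^{(k)}=2\kappa N^{-2}\sum_r\theta(G_{rq})a_kG_{pr},
\]
which is the $(q,p)$ block of \eqref{eq:comm}.
\end{proof}

The identity \eqref{eq:trace} is a Clifford version of the vanishing of traces of even powers of a Grassmann matrix, familiar from \cite{Rosset}.

We now let $\kappa=\kappa_N$ depend on $N$ and pass to ultraproducts. Classes of bounded sequences are denoted by the same letters as their terms, and $\kappa$ also denotes $\lim_\omega\kappa_N$. The maps $\theta$ and $\tr$ pass to the ultraproduct. We will assume that $H$ is bounded, but \emph{not} that $G$ is.

\begin{lemma}\label{lem:commutative}
Suppose that $\|H\|\le\Lambda$ for all $N$ in a set belonging to $\omega$. Then, in the ultraproduct, the entries $g_{ij}$ are even, and they generate a commutative unital $C^*$-algebra $\mathscr Z$ which commutes with $T^t=(T_N^t)_N$.
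\end{lemma}
\begin{proof}
Implicit constants may depend on $\Lambda,n$ and the $a_k$. We have $\|\tilde G\|\le n\Lambda$, so $g=\tr\tilde G$ is bounded, and the right side of \eqref{eq:comm} is $O(N^{-2})$ in norm.

Let $u=g_{ij}^+$ and $\sigma=\mathrm{id}$, or let $u=g_{ij}^-$ and $\sigma=\theta$. Separating even and odd parts in \eqref{eq:comm} gives
\begin{equation}\label{eq:small}
\bigl\|u(X_N^{(k)})^t-\sigma\bigl((X_N^{(k)})^t\bigr)u\bigr\|=O(N^{-2}).
\end{equation}
Transposing costs a factor $N$, so $E=\kappa(uT_N-\sigma(T_N)u)$ has norm $O(N^{-1})$. Now $uG-\sigma(G)u=\sigma(G)EG$. By the Cauchy--Schwarz inequality for the completely positive map $\tr$, and by \eqref{eq:HS},
\[
\|ug-\sigma(g)u\|=\|\tr(\sigma(G)EG)\|\le\|E\|\,\|\tr(G^2)\|=O(N^{-1}).
\]
If $u=g_{ij}^-$, the even part of the $(j,i)$ entry of $ug-\theta(g)u$ is $uu^*+u^*u$. Thus $\|g_{ij}^-\|=O(N^{-1/2})$, and $g$ is even in the ultraproduct. The case $u=g_{ij}^+$ shows that the entries of $g$ commute with each other, and \eqref{eq:small} shows that they commute with $T^t$. Since $g_{ij}^*=g_{ji}$, the lemma follows.
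\end{proof}

\begin{proposition}\label{prop:solve}
In the setting of Lemma~\ref{lem:commutative}, suppose also that $D\ge\delta$ in $M_n(\mathscr Z)$ for some $\delta>0$. Then, in the ultraproduct,
\[
\|H\|\le2/\delta\qquad\text{and}\qquad g\le D^{-1}.
\]
\end{proposition}
\begin{proof}
Put $S=\kappa T^t$, an odd self-adjoint element. Because the $D_{ij}$ are even, the even and odd parts of \eqref{eq:H} read
\[
SH^-+\mathscr L(H^+)=1,\qquad SH^+-\mathscr L(H^-)=0 .
\]
Therefore $K=H^++\ii H^-$ satisfies
\begin{equation}\label{eq:K}
\mathscr L(K)-\ii SK=1 .
\end{equation}
As $\mathscr Z$ is commutative, transposition preserves order in $M_n(\mathscr Z)$, and so $D^t\ge\delta$. Hence $K_0=(D^t-\ii S)^{-1}$ exists and has norm at most $1/\delta$. It commutes with $\mathscr Z$, so it also solves \eqref{eq:K}.

We claim that $Y=K-K_0$ is zero. View $\mathscr Z$ as the algebra of continuous functions on its spectrum. Each point $z$ of the spectrum has an open neighborhood $U$ with
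$\sum_{i,j}\sup_U|D_{ij}-D_{ij}(z)|\le\delta/2$.
Let $\chi\in\mathscr Z$ have support in $U$, and choose $0\le\chi'\le1$ supported in $U$ with $\chi\chi'=\chi$. Multiplying $\mathscr L(Y)=\ii SY$ on the right by $\chi$ gives
\[
(D(z)^t-\ii S)\,Y\chi=\sum_{i,j}e_{ji}\,Y\chi\cdot\chi'\,(D_{ij}(z)-D_{ij}).
\]
The left side has norm at least $\delta\|Y\chi\|$, and the right side has norm at most $\frac\delta2\|Y\chi\|$. So $Y\chi=0$, and a finite partition of unity gives $Y=0$.

It follows that $\|H\|\le\|K^+\|+\|K^-\|\le2/\delta$. Next, with $S'=(D^t)^{-1/2}S(D^t)^{-1/2}$,
\[
\operatorname{Re}K=(D^t)^{-1/2}(1+S'^2)^{-1}(D^t)^{-1/2}\le(D^t)^{-1}.
\]
Since $g$ is even, $\tr H^-=0$ and $g^t=\tr H=\tr K$. This element of $M_n(\mathscr Z)$ is self-adjoint, so $g^t=\tr\operatorname{Re}K\le(D^t)^{-1}$. Transposing in $M_n(\mathscr Z)$ gives $g\le D^{-1}$.
\end{proof}

\subsection{A finite-dimensional obstruction}
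The next proposition reduces upper bounds on $T_N$ to a question about matrices with scalar entries.

\begin{proposition}\label{prop:obstruction}
Let $c\in M_n$ satisfy $0<c<b$. Suppose that $b-T_N>0$ fails for infinitely many $N$. Then there are $\kappa\in[0,1]$ and a positive semidefinite $\gamma\in M_n(\mathbb C)$ such that, with $\Delta=b-2\kappa^2\eta(\gamma)$:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Delta\ge c$, and $\Delta-c$ is not invertible;
\item $\gamma\le\Delta^{-1}$;
\item $\Tr(\gamma(b+\Delta))=2n$;
\item $\gamma$ commutes with every unitary in $M_n$ that commutes with $b$ and anticommutes with all the $a_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\delta$ be the least eigenvalue of $c$. Fix $N$ for which $b-T_N>0$ fails, and call $\kappa\in[0,1]$ \emph{good} if
\[
b-\kappa T_N>0,\qquad D>c,\qquad\|H\|<3/\delta .
\]
This is an open condition. It holds at $\kappa=0$, where $D=b$ and $H=(b^t)^{-1}$, and it fails at $\kappa=1$. Let $\kappa_N$ be the least value that is not good.

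For $\kappa<\kappa_N$ we have $\|G\|\le nN\|H\|\le3nN/\delta$, that is, $b-\kappa T_N\ge\delta/(3nN)$. By continuity, at $\kappa=\kappa_N$ we still have $b-\kappa_NT_N>0$, and also $D\ge c$ and $\|H\|\le3/\delta$. Since $\kappa_N$ is not good, either $\|H\|=3/\delta$ or $D-c$ is not invertible.

Take a free ultrafilter $\omega$ containing the set of these $N$. Proposition~\ref{prop:solve} gives $\lim_\omega\|H\|\le2/\delta$, so the second alternative holds for $\omega$-almost all $N$. Thus $D-c$ is not invertible in $M_n(\mathscr Z)$, and $D(z)-c$ is singular at some point $z$ of the spectrum of $\mathscr Z$.

Put $\gamma=g(z)\ge0$, so that $\Delta=D(z)$. Then (i) holds, (ii) comes from Proposition~\ref{prop:solve}, and (iii) is \eqref{eq:trace}, because $g$ is even. A unitary $u$ as in (iv) satisfies $uGu^*=\theta(G)$, so $ugu^*=\theta(g)=g$ in the ultraproduct.
\end{proof}

\subsection{Matrix coefficients}
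We use Lehner's formula \cite[Corollary 1.5]{Lehner}: for self-adjoint $a_0,\dots,a_m\in M_n$,
\begin{equation}\label{eq:lehner}
\lmax\Bigl(a_0\otimes1+\sum_ka_k\otimes s_k\Bigr)=\inf_{Z>0}\lmax\bigl(a_0+Z^{-1}+\eta(Z)\bigr),
\end{equation}
where $\lmax$ is the top of the spectrum and $Z$ ranges over $M_n$. (The form with $\lmax$ follows from the form with norms by adding a large multiple of $1$ to $a_0$.)

\begin{theorem}\label{thm:main}
Let $m,n\ge1$, and let $a_0,\dots,a_m\in M_n$ be self-adjoint. Then every limit point of the sequence $\lmax\bigl(a_0\otimes1+\sum_ka_k\otimes X_N^{(k)}\bigr)$ lies between
\[
\lmax\Bigl(a_0\otimes1+\sum_ka_k\otimes s_k\Bigr)\qquad\text{and}\qquad
\lmax\Bigl(a_0\otimes1+\sqrt2\sum_ka_k\otimes s_k\Bigr).
\]
Consequently \eqref{eq:main} holds for arbitrary $a_1,\dots,a_m\in M_n$.
\end{theorem}
\begin{proof}
The lower bound follows from convergence in moments and faithfulness of $\tau$.

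Let $\lambda$ be strictly larger than the claimed upper bound, and put $b=\lambda-a_0$. Applying \eqref{eq:lehner} to the coefficients $\sqrt2a_k$, we find $Z>0$ with
\[
b>Z^{-1}+2\eta(Z).
\]
Suppose that $b-T_N>0$ fails infinitely often, and apply Proposition~\ref{prop:obstruction} with $c=Z^{-1}$. By (i) and (ii), $\gamma\le\Delta^{-1}\le Z$. Hence
\[
\Delta=b-2\kappa^2\eta(\gamma)\ge b-2\eta(Z)>c,
\]
which contradicts (i). So $\lmax(a_0\otimes1+T_N)<\lambda$ for all large $N$.

For \eqref{eq:main}, take $a_0=0$ and the self-adjoint coefficients $\left(\begin{smallmatrix}0&a_k\\a_k^*&0\end{smallmatrix}\right)$.
\end{proof}

\subsection{Complex scalar coefficients}
\begin{theorem}\label{thm:scalar}
For all $\lambda_1,\dots,\lambda_m\in\mathbb C$,
\[
\lim_{N\to\infty}\Big\|\sum_k\lambda_kX_N^{(k)}\Big\|=\Big\|\sum_k\lambda_ks_k\Big\|=2\Big(\sum_k|\lambda_k|^2\Big)^{1/2}.
\]
\end{theorem}
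\begin{proof}
Assume $\sum_k|\lambda_k|^2=1$ and put $y=\sum_k\lambda_ks_k$. A noncrossing pairing of the word $(y^*y)^p$ always matches a $y$ with a $y^*$. So the moments of $y^*y$ are the Catalan numbers, and $\|y\|=2$. It remains to prove that the upper limit of the norms is at most $2$.

Let $a_k=\left(\begin{smallmatrix}0&\lambda_k\\\bar\lambda_k&0\end{smallmatrix}\right)$, so that $\lmax(T_N)=\|\sum_k\lambda_kX_N^{(k)}\|$. Let $b>2$ be a scalar, and suppose that $b-T_N>0$ fails infinitely often. Apply Proposition~\ref{prop:obstruction} with $c=(b^2-4)/(2b)$. By (iv) for the unitary $\operatorname{diag}(1,-1)$, we have $\gamma=\operatorname{diag}(\gamma_1,\gamma_2)$, and then
\[
\Delta=\operatorname{diag}(b-2\kappa^2\gamma_2,\;b-2\kappa^2\gamma_1).
\]
Condition (iii) says that $b(\gamma_1+\gamma_2)-2\kappa^2\gamma_1\gamma_2=2$. Therefore
\[
\det\Delta=b^2-2\kappa^2\bigl(b(\gamma_1+\gamma_2)-2\kappa^2\gamma_1\gamma_2\bigr)=b^2-4\kappa^2\ge b^2-4 .
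\]
Since $0<\Delta\le b$, both eigenvalues of $\Delta$ are at least $(b^2-4)/b=2c$. This contradicts (i).
\end{proof}

\section{Failure of strong convergence for two matrices.}
In this section we compute the spectral edges of $J_N=\sum_{k=1}^m(X_N^{(k)})^2$, by extending to several matrices the calculation made for one matrix in \cite[\S2]{Sh26}.

\subsection{The extreme eigenvalues of $J_N$}
Let $L_\mu$ denote the irreducible $\mathfrak{gl}_N$-module with highest weight $\mu$, and put $F^{(k)}_{pq}=\frac N2\sum_rx^{(k)}_{pr}x^{(k)}_{rq}$. By \cite[Lemma 2 and Proposition 1]{Sh26}, for each $k$ the map $E_{pq}\mapsto F_{pq}^{(k)}$ is a representation of $\mathfrak{gl}_N$. Acting by left multiplication on the Clifford algebra, it is a multiple of $L_\nu$, where $\nu=(N-\frac12,N-\frac32,\dots,\frac12)$.

\begin{lemma}\label{lem:edges}
The least and greatest eigenvalues of $J_N$ are
\[
\frac mN\qquad\text{and}\qquad 2m+2-\frac{m+2}N .
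\]
\end{lemma}
\begin{proof}
The $m$ representations commute, since they consist of even elements in mutually anticommuting sets of generators. So $F_{pq}=\sum_kF_{pq}^{(k)}$ makes $\mathscr C_N$ a multiple of $L_\nu^{\otimes m}$, and $J_N=\frac2N\sum_{p,q}e_{pq}\otimes F_{pq}$.

Identify $\mathbb C^N$ with the dual $V^*$ of the defining module, on which $E_{pq}$ acts as $-e_{qp}$. On $V^*\otimes L_\mu$ we have
\[
2\sum_{p,q}e_{pq}\otimes F_{pq}=C_{V^*}\otimes1+1\otimes C_{L_\mu}-C_{V^*\otimes L_\mu},
\]
where $C=\sum E_{pq}E_{qp}$ is the Casimir element. It acts as $N$ on $V^*$ and as $\sum_r\mu_r(\mu_r+N+1-2r)$ on $L_\mu$. By Pieri's rule, $V^*\otimes L_\mu$ is the sum of the $L_{\mu-\epsilon_r}$ for which $\mu-\epsilon_r$ is dominant. On that summand, $\sum e_{pq}\otimes F_{pq}$ is thus the scalar $\mu_r+N-r$. (These are the classical Perelomov--Popov eigenvalues; see e.g.\ \cite{CNS}.)

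Every weight $\mu$ of $L_\nu^{\otimes m}$ satisfies $m/2\le\mu_r\le m(N-\frac12)$. Hence
\[
\frac m2\le\mu_r+N-r\le m\Bigl(N-\frac12\Bigr)+N-1 .
\]
The module $L_{m\nu}$ occurs in $L_\nu^{\otimes m}$, and $m\nu-\epsilon_r$ is dominant for every $r$. So both bounds are attained, with $r=N$ and $r=1$ respectively. Multiplying by $2/N$ completes the proof.
\end{proof}

\subsection{Consequences}
The element $\sum_ks_k^2$ is free Poisson with parameter $m$, so its spectrum is $[(\sqrt m-1)^2,(\sqrt m+1)^2]$.

\begin{theorem}\label{thm:two}
The family $(X_N^{(1)},\dots,X_N^{(m)})$ converges strongly to $(s_1,\dots,s_m)$ if and only if $m=1$. For every $m$,
\[
\lim_{N\to\infty}\Big\|\sum_k(X_N^{(k)})^2\Big\|-\Big\|\sum_ks_k^2\Big\|=(\sqrt m-1)^2 .
\]
\end{theorem}
\begin{proof}
The formula is Lemma~\ref{lem:edges}, since $2m+2-(\sqrt m+1)^2=(\sqrt m-1)^2$. The case $m=1$ follows from \cite[Theorem 2]{Sh26} and convergence in moments.
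\end{proof}

\begin{corollary}\label{cor:distance}
For every $m\geq 1$, the completely bounded Banach--Mazur distance satisfies
\[
\frac{\sqrt{2m+2}}{1+\sqrt m}\le d_{cb}(W_m,W_m^{\rm free})\le\sqrt2 .
\]
In particular, the two spaces are not completely isometric if $m\ge2$, their distance tends to $\sqrt2$ as $m\to\infty$, and the constant in \eqref{eq:main} is optimal. Moreover, $d_{cb}(W_m,R_m\cap C_m)\le2\sqrt2$.
\end{corollary}
\begin{proof}
The upper bound is \eqref{eq:main}. For the lower bound, let $u:W_m^{\rm free}\to W_m$ be a linear isomorphism, with $u(s_k)=\sum_l\alpha_{kl}X^{(l)}$. By Theorem~\ref{thm:scalar}, the least singular value of the matrix $\alpha$ is $\|u^{-1}\|^{-1}$. Therefore
\[
\sum_ku(s_k)^*u(s_k)=\sum_{l,l'}(\alpha^*\alpha)_{ll'}X^{(l)}X^{(l')}\ge\|u^{-1}\|^{-2}\sum_l(X^{(l)})^2 .
\]
Applying $u$ to the column with entries $s_k$ and using Lemma~\ref{lem:edges}, we get $\|u\|_{cb}(1+\sqrt m)\ge\|u^{-1}\|^{-1}\sqrt{2m+2}$.

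The last assertion follows because $\|\sum a_k\otimes s_k\|$ lies between $1$ and $2$ times $\max(\|\sum a_ka_k^*\|,\|\sum a_k^*a_k\|)^{1/2}$; see \cite[\S9.9]{Pisier}.
\end{proof}

\section{The limiting $C^*$-algebra.}
Since $\mathscr A_1$ is commutative and $\mathscr A_2\subset\mathscr A_m$ for $m\ge2$, we take $m=2$. We construct representations of $\mathscr A_2$ by changing the state on finitely many rows of the matrices. The resulting operators resemble the limits of finite-rank perturbations of random matrices, studied for instance in \cite{CDG}.

\subsection{Representations attached to a corner}
Let $t_1,t_2\in M_r$ be positive invertible contractions. Let $\mathscr K$ be the direct sum of two copies of $\mathbb C^r\otimes L^2(C^*(s_1,s_2),\tau)$, on which $C^*(s_1,s_2)$ acts by left multiplication. Define $v_k:\mathbb C^r\to\mathscr K$ by placing $t_k\zeta\otimes1$ in the $k$-th copy. Then
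\begin{equation}\label{eq:v}
v_k^*yv_l=\delta_{kl}\,\tau(y)\,t_k^2,\qquad y\in C^*(s_1,s_2).
\end{equation}

\begin{lemma}\label{lem:rep}
There is a unital representation of $\mathscr A_2$ on $\mathbb C^r\oplus\mathscr K$ sending $X^{(k)}$ to
$\tilde X_k=\left(\begin{smallmatrix}0&v_k^*\\v_k&s_k\end{smallmatrix}\right)$.
\end{lemma}
\begin{proof}
Decompose $\mathbb C^N=\mathbb C^r\oplus\mathbb C^{N-r}$ and write
$X_N^{(k)}=\left(\begin{smallmatrix}U_k&V_k^*\\V_k&X_k'\end{smallmatrix}\right)$.
Then $\|U_k\|\to0$, and the $X_k'$ are the fermionic matrices of size $N-r$ multiplied by $\sqrt{1-r/N}$.

The elements $f^k_{pi}=\sqrt{N/2}\,x^{(k)}_{pi}$, $i\le r<p$, satisfy the CAR. Let $\psi_N$ be the state on $\mathscr C_N$ that is the product of the trace on the entries of the $U_k,X_k'$ and the gauge-invariant quasi-free state with
\[
\psi_N\bigl((f^k_{pi})^*f^l_{qj}\bigr)=\tfrac12\delta_{kl}\delta_{pq}(t_k^2)_{ij}.
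\]
Write $\|y\|_2=\psi_N(y^*y)^{1/2}$. For a word $w$, possibly empty, put $Y=w(X_1',X_2')$. We claim that
\begin{equation}\label{eq:excursion}
\bigl\|(V_k^*YV_l)_{ij}-\delta_{kl}\,\tau(w(s_1,s_2))\,(t_k^2)_{ij}\bigr\|_2\longrightarrow0 .
\end{equation}
Indeed, with the sign determined by the parity of $w$,
\[
(V_k^*YV_l)_{ij}=\pm\frac2N\sum_{p,q>r}Y_{pq}(f^k_{pi})^*f^l_{qj}
=\pm\delta_{kl}(t_k^2)_{ij}\frac{\Tr Y}N\pm\frac2N\sum_{p,q>r}Y_{pq}\xi_{pq},
\]
where $\xi_{pq}$ is $(f^k_{pi})^*f^l_{qj}$ minus its expectation. The quasi-free state is a product over the pairs $(k,p)$ and is gauge-invariant in each factor. So the $\xi_{pq}$ are mutually orthogonal, and they have norm at most $2$. The square of the $2$-norm of the last term is therefore at most
\[
16N^{-2}\sum_{p,q}\tau_N(Y_{pq}^*Y_{pq})\le16\|Y\|^2/N .
\]
Also, $N^{-1}\Tr Y\to\tau(w(s_1,s_2))$ in $2$-norm. The means converge by \cite{Voi}. In the Wick expansion of the variance only pairings joining the two traces remain; their terms agree with those for GUE matrices up to sign, so they contribute $O(N^{-2})$. As $\tau(w(s_1,s_2))=0$ for odd $w$, this proves \eqref{eq:excursion}.

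The upper left corner of a word in $X_N^{(1)},X_N^{(2)}$ is a finite sum of products of blocks $U_k$ and $V_k^*YV_l$. The entries of these blocks are uniformly bounded and converge to scalars in $2$-norm, so the same is true of their products. Let $\Psi_N:M_N\otimes\mathscr C_N\to M_r$ take the upper left corner and apply $\psi_N$ entrywise. By \eqref{eq:v} and \eqref{eq:excursion}, the unital completely positive map $\Psi=\lim_\omega\Psi_N$ sends each word in $X^{(1)},X^{(2)}$ to the upper left corner of the same word in $\tilde X_1,\tilde X_2$.

Since the $t_k$ are invertible, $\mathbb C^r$ is cyclic for $\tilde X_1,\tilde X_2$. So the minimal Stinespring representation of $\Psi|_{\mathscr A_2}$ is the required one.
\end{proof}

\subsection{Failure of exactness}
Let $\mathbf s$ be the column with entries $s_1,s_2$. The element $J=\mathbf s^*\mathbf s$ is invertible, so
\[
\Pi=1-\mathbf sJ^{-1}\mathbf s^*\in M_2(C^*(s_1,s_2))
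\]
is the projection onto the kernel of $\mathbf s^*$. For a $2\times2$ matrix $\Theta$ of noncommutative polynomials, put $\varphi_j(\Theta)=\tau\bigl((\Pi\,\Theta(s_1,s_2)\,\Pi)_{jj}\bigr)$.

\begin{lemma}\label{lem:independent}
The functionals $\varphi_1,\varphi_2$ are linearly independent.
\end{lemma}
\begin{proof}
If $\alpha_1\varphi_1+\alpha_2\varphi_2=0$, then $\Pi\operatorname{diag}(\alpha_1,\alpha_2)\Pi=0$, since $\tau$ is a faithful trace. By symmetry $\tau(\Pi_{11})=\tau(\Pi_{22})=\frac12$, so taking traces gives $\alpha_2=-\alpha_1$. If $\alpha_1\neq0$, then $2\Pi e_{11}\Pi=\Pi$. Hence $2\Pi_{11}^2=\Pi_{11}$, and $s_1J^{-1}s_1=1-\Pi_{11}\ge\frac12$. This is impossible, because $s_1$ is not invertible.
\end{proof}

We use the following standard facts; see \cite[\S2.13 and Chapter 17]{Pisier} and \cite{BO}. Exactness passes to subalgebras and, by Kirchberg's theorem, to quotients. A $C^*$-algebra is exact if and only if all its finite-dimensional subspaces have exactness constant $1$, and this constant is continuous under norm perturbations of a basis. The full group algebra $C^*(\mathbb F_2)$ is residually finite-dimensional (Choi) and is not exact (Wassermann).

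\begin{theorem}\label{thm:nonexact}
For every $m\ge2$, the $C^*$-algebra $\mathscr A_m$ is not exact.
\end{theorem}
\begin{proof}
Take a separating sequence of finite-dimensional representations of $C^*(\mathbb F_2)$, and in each of them write the two generators as $e^{2\pi\ii t_k}$ with $0<t_k\le1$. Form the direct sums of the corresponding objects, keeping the notation $t_k,v_k,\mathscr K$, and let $\mathscr H_0$ be the space on which the $t_k$ act. Then $C^*(1_{\mathscr H_0},t_1,t_2)$ contains $C^*(\mathbb F_2)$, so it is not exact.

For $0<\varepsilon\le1$, Lemma~\ref{lem:rep} applied to $\varepsilon t_k$ gives a representation $\pi_\varepsilon$ of $\mathscr A_2$ on $\mathscr H_0\oplus\mathscr K$ with
\[
\pi_\varepsilon(X^{(k)})=\begin{pmatrix}0&\varepsilon v_k^*\\\varepsilon v_k&s_k\end{pmatrix}.
\]
Let $\mathbf X_\varepsilon$ be the column of these two operators, defined by the same formula for all real $\varepsilon$. We have $\mathbf X_0^*\mathbf X_0=0\oplus J$. So for small $\varepsilon$ the operator $\mathbf X_\varepsilon^*\mathbf X_\varepsilon$ has an isolated piece of spectrum near $0$. Its spectral projection $P_\varepsilon$ lies in $\pi_\varepsilon(\mathscr A_2)$ for $\varepsilon>0$, and is analytic in $\varepsilon$ by the Riesz formula. Here $P_0$ is the projection onto $\mathscr H_0$.

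Let $\mathbf v$ be the column with entries $v_1,v_2$, extended by zero on $\mathscr K$. Since $\mathbf X_0P_0=0$, we have the norm limit
\[
\mathbf Y=\lim_{\varepsilon\to0}\varepsilon^{-1}\mathbf X_\varepsilon P_\varepsilon=\mathbf v+\mathbf X_0\,\frac{dP_\varepsilon}{d\varepsilon}\Big|_{\varepsilon=0}.
\]
Also $\|\mathbf X_\varepsilon^*\mathbf X_\varepsilon P_\varepsilon\|=\|\mathbf X_\varepsilon P_\varepsilon\|^2=O(\varepsilon^2)$, so $\mathbf X_0^*\mathbf Y=0$. Thus $\mathbf Y$ takes values in the kernel of $\mathbf s^*$ in $\mathscr K\oplus\mathscr K$, while $\mathbf Y-\mathbf v$ takes values in the range of $\mathbf s$. It follows that $\mathbf Y=\Pi\mathbf v$. By \eqref{eq:v}, for every $\Theta$ as above,
\[
\varepsilon^{-2}P_\varepsilon\mathbf X_\varepsilon^*\,\Theta\bigl(\pi_\varepsilon(X^{(1)}),\pi_\varepsilon(X^{(2)})\bigr)\,\mathbf X_\varepsilon P_\varepsilon
\longrightarrow\varphi_1(\Theta)\,t_1^2+\varphi_2(\Theta)\,t_2^2
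\]
in norm. The left side belongs to $\pi_\varepsilon(\mathscr A_2)$.

The norm limits, as $\varepsilon\downarrow0$, of elements $y_\varepsilon\in\pi_\varepsilon(\mathscr A_2)$ form a $C^*$-algebra. It contains $P_0$, and by Lemma~\ref{lem:independent} it contains $t_1^2$ and $t_2^2$. So it contains $C^*(P_0,t_1,t_2)$. If $\mathscr A_2$ were exact, each $\pi_\varepsilon(\mathscr A_2)$ would be exact. Every finite-dimensional subspace of $C^*(P_0,t_1,t_2)$ would then have exactness constant $1$, a contradiction.
\end{proof}

\subsection{Further remarks}
The comparison \eqref{eq:main} does not extend to polynomials of degree two with any constant independent of $m$. Indeed, Lemma~\ref{lem:edges} gives $\|J_N-m\|\to m+2$, whereas $\|\sum_ks_k^2-m\|=2\sqrt m+1$.

We have identified $W_m$ up to isometry and up to complete isomorphism, but not up to complete isometry. In particular, we have not determined the exact distance in Corollary~\ref{cor:distance} for a fixed $m\ge2$. Nor have we shown that $\|\sum_ka_k\otimes X_N^{(k)}\|$ converges for all matrix coefficients, that is, that the operator space $W_m$ is independent of $\omega$.

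\end{document}
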